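\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{Optimal X-Codes of Constant Weight for Any Fixed Number of Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
X-codes compact the test responses of integrated circuits when some expected logic values are unknown. The largest size $M_w(m,d,x)$ of an X-code of length $m$ and constant weight $w$ that detects $d$ errors in the presence of $x$ unknown values is studied for fixed $w$, $d$, and $x$. The case $d=1$ is the classical problem on superimposed codes. For $x\ge3$ and $w\ge x+2$, detecting more errors is shown to be asymptotically free: $M_w(m,d,x)=(1+o(1))M_w(m,1,x)$, and the exact value is found for infinitely many parameters. At the minimum weight $w=x+1$, where Steiner $2$-designs fail to detect even two errors, $M_{x+1}(m,d,x)=m^{2-o(1)}$ is proved for all $x\ge4$ and all $d$. This rests on a new construction of Ruzsa--Szemer\'edi hypergraphs of arbitrarily large girth. For $x=2$ the exponent of $m$ is $w/2$ when $w$ is even and $w/2+\Theta(1/d)$ when $w$ is odd. The limiting exponent for large $d$ is thus determined for all $w>x\ge2$ except $(w,x)=(4,3)$.
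\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{his} paper determines how far the test response of a circuit can be compacted when each response bit may feed only a bounded number of outputs. We begin with the setting and the known results.

In scan-based testing, the response of a chip is compared with a simulated reference. Some reference bits cannot be predicted. These unknown logic values, or Xs, spoil every output of a linear compactor that depends on them. The X-compact technique \cite{MK} chooses the compactor so that errors still reach an unspoiled output, and the matrices it uses are called X-codes \cite{LM}. An $(m,n,d,x)$ X-code compacts $n$ bits to $m$ bits and detects up to $d$ errors when up to $x$ reference bits are unknown. The weight of a codeword is the fan-out of the corresponding input, which hardware constraints keep small \cite{WH}. One therefore wants to know the largest $n$, denoted $M_w(m,d,x)$, for which such a code of constant weight $w$ exists. Only weights $w>x$ are of interest \cite{LM,FC}.

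For $d=1$ an X-code is a superimposed code \cite{KS}, and $M_w(m,1,x)$ has order $m^{\lceil w/x\rceil}$ with a known leading constant \cite{EFF,FF}. Fujiwara and Colbourn \cite{FC} studied the minimum fan-out $w=x+1$. They showed that Steiner $2$-designs are optimal for one error, and that suitable designs detect more errors when fewer than $x$ unknown values occur.

Much less is known when several errors and all $x$ unknown values occur together. Tsunoda and Fujiwara proved that $M_3(m,d,2)$ is $o(m^2)$ for $d\ge4$ \cite{TF18} and $\Omega(m^{6/5})$ for every $d$ \cite{TF19}. They pointed out that almost nothing was known about $M_{x+1}(m,d,x)$ in general. Kong, Wang, and Ge \cite{KWG} raised the exponent $6/5$ to $9/7$ and gave optimal or nearly optimal codes for $(d,x)=(3,2)$ and $w\in\{3,4\}$. Their general lower bound has order $m^{\lceil w/(x+d-1)\rceil}$. It falls to order $m$ as $d$ grows, whereas the upper bound stays at $m^{\lceil w/x\rceil}$.

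Our aim is to close this gap. We prove that for every fixed $d$,
\begin{align*}
M_w(m,d,x)&=(1+o(1))M_w(m,1,x) &&(x\ge3,\ w\ge x+2),\\
M_{x+1}(m,d,x)&=m^{2-o(1)} &&(x\ge4).
\end{align*}
We also show that for $x=2$ the exponent tends to $w/2$ as $d$ grows. For the remaining pair $(w,x)=(4,3)$ we obtain the exponent $2$ when $d\le5$, but only the lower bound $15/8$ for larger $d$.

Section II states the requirements in terms of set systems and proves an inequality satisfied by every undetected error pattern. Section III treats the minimum fan-out and contains the main construction, a family of nearly quadratic packings that have no triangles and have arbitrarily large girth. Section IV treats larger fan-out and the case of two Xs, and compares the results with earlier ones. Section V concludes.

\section{Combinatorial Requirements and Known Bounds}

An $(m,n,d,x)$ \emph{X-code} is a set of $n$ binary vectors of length $m$ with the following property. Whenever $S_1$ and $S_2$ are disjoint sets of codewords with $|S_1|=x$ and $1\le|S_2|\le d$, the sum of $S_2$ modulo $2$ has a $1$ in some coordinate where every member of $S_1$ has a $0$. Throughout, $w>x\ge2$ and $d\ge1$ are fixed and $m$ tends to infinity. Implied constants may depend on all fixed parameters, and logarithms are natural.

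Identifying codewords with their supports, we regard a code of weight $w$ as a \emph{set system} $(V,\cB)$ with $m$ \emph{points} and $n$ \emph{blocks} of size $w$. A \emph{configuration} is a nonempty subset $\cC\subseteq\cB$, and $V(\cC)$ is the union of its blocks. A point is \emph{simple} in $\cC$ if it lies in exactly one block of $\cC$.

A $(d,x)$-\emph{obstruction} is a pair $(\cD,\cU)$ of disjoint subsets of $\cB$ with $1\le|\cD|\le d$ and $|\cU|\le x$ such that every simple point of $\cD$ lies in a block of $\cU$. Its \emph{order} is $|\cD|$. The sum of the codewords in $\cD$ has a $1$ at each simple point, so we have:

\begin{proposition}\label{prop}
A set system with $m$ points, $n$ blocks, and no $(d,x)$-obstruction is an $(m,n,d,x)$ X-code.
\end{proposition}

All our codes are obtained from Proposition \ref{prop}. Upper bounds come from the inequality $M_w(m,d,x)\le M_w(m,1,x)$. Write
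\[
w=x(t-1)+1+\delta,\qquad t=\lceil w/x\rceil\ge2,\qquad 0\le\delta<x .
\]
Let $\mu$ be the largest size of a family of $t$-subsets of a $w$-set that has no $\delta+1$ pairwise disjoint members, and put $\lambda=\binom wt-\mu$.

\begin{theorem}[\cite{EFF,FF}]\label{cff}
We have
\[
M_w(m,1,x)=(1+o(1))\binom mt\Big/\lambda .
\]
If $\delta=0$ and $m$ is sufficiently large, then $M_w(m,1,x)\le\binom mt/\binom wt$.
\end{theorem}

For a real number $\alpha>0$ and a configuration $\cC$, define
\[
\varphi_\alpha(\cC)=|V(\cC)|-(w-\alpha)|\cC| .
\]
A random set system with about $m^\alpha$ blocks has about $m^{\varphi_\alpha(\cC)}$ copies of $\cC$ on average. A single block has $\varphi_\alpha=\alpha$. We call $\cC$ \emph{$\alpha$-dense} if $|\cC|\ge2$ and $\varphi_\alpha(\cC)\le\alpha$, and \emph{strictly $\alpha$-dense} if moreover $\varphi_\alpha(\cC)<\alpha$. In design theory, a system with no $t$-dense configuration of at most $g$ blocks is said to have \emph{girth} greater than $g$, and we use the word in this sense.

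Given an obstruction $(\cD,\cU)$, assign each simple point of $\cD$ to one block of $\cU$ containing it. Let $k_B$ be the number of points assigned to $B$. The \emph{$\alpha$-core} of the obstruction, for this assignment, is
\[
\cC=\cD\cup\{B\in\cU:k_B>\alpha\}.
\]
It has at least $|\cD|$ and at most $d+x$ blocks.

\begin{lemma}\label{core}
Let $h(k)=\min\{k/2,\ \alpha-k/2\}$. The $\alpha$-core $\cC$ of an obstruction of order $j$ satisfies
\begin{align}
\varphi_\alpha(\cC)&\le j\Big(\alpha-\frac w2\Big)+\sum_{B\in\cU}h(k_B)\label{fine}\\
&\le j\Big(\alpha-\frac w2\Big)+\frac{x\alpha}2 .\label{coarse}
\end{align}
\end{lemma}

\begin{IEEEproof}
Let $s=\sum_B k_B$ be the number of simple points of $\cD$. Every other point of $V(\cD)$ lies in at least two blocks of $\cD$, so
\begin{equation}\label{inc}
|V(\cD)|\le(jw+s)/2 .
\end{equation}
Hence $\varphi_\alpha(\cD)\le j(\alpha-w/2)+s/2$. Adjoining $B\in\cU$ brings at most $w-k_B$ new points, and so changes $\varphi_\alpha$ by at most $\alpha-k_B$. Since $k/2+\min\{0,\alpha-k\}=h(k)$, this gives (\ref{fine}). Inequality (\ref{coarse}) follows from $h(k)\le\alpha/2$.
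\end{IEEEproof}

\section{X-Codes with the Minimum Fan-Out}

In this section $t=2$. We write $\varphi$ for $\varphi_2$, and ``dense'' and ``core'' refer to $\alpha=2$. Subsection \ref{back} explains why the usual constructions are insufficient. Subsection \ref{rs} constructs the set systems we need, and Subsection \ref{minfan} shows that they are X-codes.

\subsection{Background: Designs and Triangles}\label{back}

A set system is a \emph{packing} if any two blocks share at most one point. A \emph{triangle} consists of three blocks that meet pairwise in three distinct points. A set system is \emph{$w$-partite} if its points are divided into $w$ parts and each block has one point in each part.

Let $w=x+1$. In a Steiner system $S(2,w,m)$, take two intersecting blocks and match the $x$ remaining points of one with those of the other. The $x$ blocks through the matched pairs cover the sum of the two blocks. So no nontrivial Steiner $2$-design detects two errors with $x$ unknown values, whatever its girth. This configuration has $x+2$ blocks and typically $\varphi=3$. Because of it, random sampling followed by deletion stalls at the exponent $2-1/(x+1)$.

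The configuration contains triangles, and these can be avoided by the construction of Ruzsa and Szemer\'edi \cite{RS}, which Erd\H{o}s, Frankl, and R\"odl extended to all block sizes.

\begin{theorem}[\cite{RS,EFR}]\label{efr}
For each $w\ge3$ there is $c>0$ such that, for all sufficiently large $r$, there is a triangle-free $w$-partite packing with $r$ points in each part and at least $r^2\exp(-c\sqrt{\log r})$ blocks.
\end{theorem}

These packings have a different weakness. Their blocks are indexed by pairs $(y,a)$ of integers, and the $i$th point of a block is $y+ia$. Adding a multiple of $(i,-1)$ to the index fixes the $i$th point. One such move for each $i$ generates $2^w$ indices. If they are distinct and all belong to blocks, then these blocks sum to zero, and nothing in the construction prevents this. We therefore need packings that have no triangles but otherwise resemble random ones.

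\subsection{Triangle-Free Packings of Large Girth}\label{rs}

\begin{theorem}\label{girth}
Fix $w\ge3$ and $g\ge2$. For all sufficiently large $m$ there is a triangle-free packing with $m$ points, block size $w$, and at least
\[
m^2\exp\big(-O((\log m)^{2/3})\big)
\]
blocks that has no dense configuration of at most $g$ blocks.
\end{theorem}

The closest earlier results exclude particular configurations, such as grids, from nearly quadratic triangle-free packings by arithmetic means \cite{FR,GS,KSW}. In particular, Kong, Shangguan, and Wang \cite{KSW} use about $(\log m)^{1/3}$ coordinates, each carrying a small progression-free set, and couple consecutive coordinates by cubic terms. We use the same division into layers and incur a loss of the same form. Our layers are joined by the standard inflation of a design \cite{Wil}, with the points of every ingredient relabeled at random. This lets us count all small configurations at once.

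Fix a packing $\cG$ from Theorem \ref{efr} with parts $W_1,\dots,W_w$ of size $r$. Note that $|\cG|\le r^2$. We define random $w$-partite set systems $\cT_0,\cT_1,\dots$, where $\cT_\ell$ has $r^\ell$ points in each part. Let $\cT_0$ be a single block. With $N=r^\ell$ and $[N]=\{1,\dots,N\}$, the parts of $\cT_{\ell+1}$ are the sets $W_i\times[N]$. For each block $A=\{u_1,\dots,u_w\}$ of $\cG$, where $u_i\in W_i$, take a sample of $\cT_\ell$. For each $i$, identify its $i$th part with $\{u_i\}\times[N]$ by a uniformly random bijection. All samples and bijections are independent. We call the result the \emph{copy over $A$}. The blocks of $\cT_{\ell+1}$ are the blocks of all these copies.

\begin{lemma}\label{tri}
Every outcome of $\cT_\ell$ is a triangle-free packing with $|\cG|^\ell$ blocks.
\end{lemma}

\begin{IEEEproof}
We use induction on $\ell$, the case $\ell=0$ being clear. Projection to the first coordinate maps each block of the copy over $A$ bijectively onto $A$. Hence different copies have no common block, which gives the count. Two blocks of the same copy share at most one point by induction. Blocks over $A\ne A'$ share at most $|A\cap A'|\le1$ points.

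Suppose that three blocks over $A_1,A_2,A_3$ form a triangle. Any two of its three intersection points lie in a common block, so the three points lie in different parts and have distinct projections. If $A_1,A_2,A_3$ are distinct, they form a triangle in $\cG$. If $A_1=A_2\ne A_3$, then $A_1$ and $A_3$ share two points. If all three are equal, one copy contains a triangle. Each case is impossible.
\end{IEEEproof}

Let $\cF$ be a $w$-partite configuration, regarded as an abstract set system on $V(\cF)$. An \emph{embedding} of $\cF$ in $\cT_\ell$ is an injective map on points that preserves parts and sends blocks to blocks. Let $a_\ell(\cF)$ be the expected number of embeddings. Call $\cF$ \emph{regular} if $\varphi(\cF')\ge2$ for every nonempty proper subset $\cF'$ of $\cF$.

\begin{lemma}\label{count}
Let $L\ge1$ and $K=3^{wg}r^{2g}L$. If $\cF$ is regular, $|\cF|\le g$, and $0\le\ell\le L$, then
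\[
a_\ell(\cF)\le K^{|\cF|-1}r^{\ell\theta},\qquad\text{where }\theta=\max\{2,\varphi(\cF)\}.
\]
\end{lemma}

\begin{IEEEproof}
We use induction on $|\cF|$. A single block has $|\cG|^\ell\le r^{2\ell}$ embeddings. Let $|\cF|\ge2$, so that $a_0(\cF)=0$. Let $\ell<L$ and $N=r^\ell$. An embedding of $\cF$ in $\cT_{\ell+1}$ determines a map $\sigma:\cF\to\cG$ that records the copy containing each block. The constant maps contribute $|\cG|a_\ell(\cF)\le r^2a_\ell(\cF)$ to $a_{\ell+1}(\cF)$.

There are at most $r^{2g}$ other maps. Fix one, and let $\cF_1,\dots,\cF_k$ be its nonempty fibers, where $k\ge2$. The map $\sigma$ prescribes the first coordinate of the image of each point. So there are at most $N^{|V(\cF)|}$ injective candidates for an embedding that induces $\sigma$. A candidate succeeds exactly when, for each $i$, it embeds $\cF_i$ in the copy over $\sigma(\cF_i)$. These $k$ events are independent.

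Because of the random bijections, all injective part-preserving maps from $V(\cF_i)$ to the points of that copy are equally likely to be embeddings. For $v\le N$ we have
\[
N(N-1)\cdots(N-v+1)\ge N^v\,v!/v^v\ge(N/3)^v .
\]
Thus, if a candidate exists, there are at least $(N/3)^{|V(\cF_i)|}$ such maps, and the $i$th event has probability at most $a_\ell(\cF_i)(3/N)^{|V(\cF_i)|}$.

Each $\cF_i$ is regular and has $\varphi(\cF_i)\ge2$. By induction, $a_\ell(\cF_i)\le K^{|\cF_i|-1}N^{\varphi(\cF_i)}$. The definition of $\varphi$ gives
\[
|V(\cF)|+\sum_{i=1}^k\big(\varphi(\cF_i)-|V(\cF_i)|\big)=\varphi(\cF),
\]
and $\sum_i|V(\cF_i)|\le wg$. Therefore $\sigma$ contributes at most
\[
3^{wg}K^{|\cF|-k}N^{\varphi(\cF)}\le3^{wg}K^{|\cF|-2}N^\theta .
\]
Summing over $\sigma$ and using $\theta\ge2$, we obtain
\[
\frac{a_{\ell+1}(\cF)}{r^{(\ell+1)\theta}}\le\frac{a_\ell(\cF)}{r^{\ell\theta}}+3^{wg}r^{2g}K^{|\cF|-2}.
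\]
The claim follows by adding at most $L$ of these inequalities.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{girth}]
Put $L=\lceil(\log m)^{1/3}\rceil$, $r=\lfloor(m/w)^{1/L}\rfloor$, and $N=r^L$. Then $\log r=\Theta((\log m)^{2/3})$, and $m/(2w)\le N\le m/w$ for large $m$. The packing $\cT_L$ has at most $m$ points and
\[
b=|\cG|^L\ge N^2\exp(-cL\sqrt{\log r})
\]
blocks. The number of isomorphism types of $w$-partite configurations with at most $g$ blocks is bounded. So by Lemma \ref{count} there is a number $R\ge1$ with $R=\exp(O((\log m)^{2/3}))$ such that
\begin{enumerate}
\item[(P1)] $b\ge N^2/R$, and
\item[(P2)] for $\theta\in\{2,3\}$, the expected number of regular configurations in $\cT_L$ with at most $g$ blocks and $\varphi\le\theta$ is at most $RN^\theta$.
\end{enumerate}

Every dense configuration contains an inclusion-minimal one, and a minimal one is regular. Keep each block of $\cT_L$ independently with probability $p=1/(2R^2)$. The expected number of surviving minimal dense configurations with at most $g$ blocks is at most
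\[
p^2RN^2\le p^2R^2b=pb/2 .
\]
Delete one block from each. For some outcome at least $pb/2\ge N^2/(4R^3)$ blocks remain. By Lemma \ref{tri} they form a triangle-free packing, and we add isolated points to reach $m$ points.
\end{IEEEproof}

\subsection{Three or More Xs with Fan-Out $x+1$}\label{minfan}

\begin{lemma}\label{small}
A triangle-free packing with block size $x+1$ has no $(d,x)$-obstruction of order one or two.
\end{lemma}

\begin{IEEEproof}
A single block has $x+1$ simple points, and any other block covers at most one of them. Two disjoint blocks have $2x+2$ simple points, and any other block covers at most two. Two intersecting blocks have $2x$ simple points. Any other block covers at most one of these, since otherwise it would complete a triangle. In no case do $x$ blocks suffice.
\end{IEEEproof}

Combining Theorem \ref{girth} with Lemmas \ref{core} and \ref{small} gives the main result of this section.

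\begin{theorem}\label{mainmin}
For all fixed $x\ge4$ and $d\ge1$,
\[
m^2\exp\big(-O((\log m)^{2/3})\big)\le M_{x+1}(m,d,x)=O(m^2).
\]
\end{theorem}

\begin{IEEEproof}
The upper bound follows from Theorem \ref{cff}. Take the packing of Theorem \ref{girth} with $w=x+1$ and $g=d+x$. By Lemma \ref{small}, any obstruction has order $j\ge3$. By (\ref{coarse}), its core satisfies
\[
\varphi(\cC)\le x-\frac{j(x-3)}2\le\frac{9-x}2<3 .
\]
Since $\varphi(\cC)$ is an integer, $\cC$ is a dense configuration of at most $g$ blocks, a contradiction.
\end{IEEEproof}

For $x=3$ the bound (\ref{coarse}) does not decrease with $j$, and we obtain less.

\begin{theorem}\label{four}
If $d\le5$, then $M_4(m,d,3)=m^{2-o(1)}$. For every fixed $d$, $M_4(m,d,3)\ge m^{15/8-o(1)}$.
\end{theorem}

\begin{IEEEproof}
Let $g=d+3$. Consider an obstruction $(\cD,\cU)$ of order $j$ in a triangle-free packing with no dense configuration of at most $g$ blocks. By Lemma \ref{small}, $j\ge3$. The core is not dense, so (\ref{fine}) gives
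\[
3\le\varphi(\cC)\le\sum_{B\in\cU}h(k_B).
\]
Here $h(k)\le1$, with equality only for $k=2$. Hence $|\cU|=3$, every $k_B$ equals $2$, $\cC=\cD$, and equality holds in (\ref{inc}). Thus $\cD$ has six simple points and $2j-3$ other points, each lying in exactly two of its blocks. The graph on $\cD$ that joins intersecting blocks has $2j-3$ edges and no triangle. By Mantel's theorem $2j-3\le j^2/4$, so $j\ge6$. With Theorems \ref{cff} and \ref{girth}, this proves the first assertion.

Each block of $\cU$ has at least two points in $V(\cD)$, so $\varphi(\cD\cup\cU)\le3$. Also $\cD\cup\cU$ is regular and has between $9$ and $g$ blocks. It therefore suffices to remove all regular configurations with $\varphi\le3$ and between $9$ and $g$ blocks, in addition to the dense ones.

Repeat the proof of Theorem \ref{girth} with $p=N^{-1/8}/(4R^2)$. By (P1) and (P2), the expected numbers of surviving minimal dense configurations and of surviving configurations of the new kind are at most
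\[
p^2RN^2\le pb/4\qquad\text{and}\qquad p^9RN^3\le pb/4,
\]
respectively. Deleting one block from each leaves at least $pb/2=m^{15/8-o(1)}$ blocks for some outcome.
\end{IEEEproof}

\section{X-Codes of Arbitrary Fixed Weight}

Once the weight exceeds $x+1$, the leading constant can be determined as well, provided that $x\ge3$. We treat this case first and then turn to two Xs.

\subsection{Three or More Xs}

Let $x\ge3$ and $w\ge x+2$. Then $w>2t$: this is clear for $t=2$, and for $t\ge3$ we have $w\ge3t-2$. Put $\alpha=t$ in (\ref{coarse}) and substitute $w=x(t-1)+1+\delta$. The $t$-core of an obstruction of order $j\ge2$ then satisfies
\begin{equation}\label{key}
\varphi_t(\cC)\le t+1-\delta-\frac{(x-2)(t-2)}2-(j-2)\Big(\frac w2-t\Big).
\end{equation}

A \emph{Steiner system} $S(t,w,m)$ is a set system with $m$ points and block size $w$ in which every $t$-set of points lies in exactly one block. Call $m$ \emph{admissible} if $\binom{w-i}{t-i}$ divides $\binom{m-i}{t-i}$ for $0\le i<t$.

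\begin{theorem}\label{designs}
Fix $w>t\ge2$ and $g\ge2$.
\begin{enumerate}
\item {\rm\cite{GJKKL,DP22}} There is a set system with $m$ points and $(1-o(1))\binom mt/\binom wt$ blocks of size $w$ that has no $t$-dense configuration of at most $g$ blocks.
\item {\rm\cite{DP24}} For all sufficiently large admissible $m$, there is an $S(t,w,m)$ with no $t$-dense configuration of at most $g$ blocks.
\end{enumerate}
\end{theorem}

In these systems any two blocks share at most $t-1$ points. We obtain exactly optimal X-codes from them.

\begin{theorem}\label{exact}
Fix $x\ge3$, $t\ge3$, and $d\ge1$, and let $w=x(t-1)+1$. For all sufficiently large admissible $m$,
\[
M_w(m,d,x)=\binom mt\Big/\binom wt .
\]
\end{theorem}

\begin{IEEEproof}
The upper bound is in Theorem \ref{cff}. Take a Steiner system from Theorem \ref{designs} with $g=d+x$. It has no obstruction of order one, because $x(t-1)<w$. For an obstruction of larger order, (\ref{key}) gives $\varphi_t(\cC)\le t+1/2$. Since $\varphi_t(\cC)$ is an integer, the core is $t$-dense, a contradiction.
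\end{IEEEproof}

When $\delta>0$, optimal superimposed codes have blocks that share $t$ points. We then use the following lemma of Liu, Shangguan, and Zhang, which strengthens a packing theorem of Frankl and F\"uredi \cite{FF}. For completeness we give a short proof. It uses the same random coloring as theirs, but needs only the classical matching theorem \cite{PS,Kahn}: a hypergraph of fixed uniformity with $E$ edges, maximum degree at most $\Delta$, and maximum codegree $o(\Delta)$ has a matching of at least $(1-o(1))E/\Delta$ edges.

\begin{lemma}[{\cite[Lemma 3.1]{LSZ}}]\label{pack}
Fix $q>t\ge2$, $g\ge2$, $0<\varepsilon<1$, and a family $\cJ$ of at least two $t$-subsets of $[q]$. For large $m$ there are at least $(1-\varepsilon)\binom mt/|\cJ|$ injections $\psi_i:[q]\to[m]$, with images $Q_i$, such that
\begin{enumerate}
\item[(a)] $\psi_i(T)\not\subseteq Q_k$ whenever $T\in\cJ$ and $i\ne k$, and
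\item[(b)] any $\ell$ of the sets $Q_i$, where $1\le\ell\le g$, cover at least $\ell(q-t)+t$ points.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Color each $t$-subset of $[m]$ independently, red with probability $\varepsilon/2$ and blue otherwise. Call an injection $\psi$ \emph{proper} if it maps the members of $\cJ$ to blue sets and all other $t$-subsets of $[q]$ to red sets. For a $t$-set $T$, let $Z_T$ count the proper $\psi$ with $T\in\psi(\cJ)$.

Given that $T$ is blue, $Z_T$ has mean $z=\Theta(m^{q-t})$, independent of $T$. There are $O(m^i)$ $t$-sets with $i\ge1$ points outside $T$, and recoloring one of them changes $Z_T$ by $O(m^{q-t-i})$. The squares of these bounds sum to $O(m^{2(q-t)-1})$. By McDiarmid's inequality, with high probability $Z_T=(1+o(1))z$ for every blue $T$.

Keep each proper injection independently with probability $p=m^{-(q-t)+1/(2g)}$, and let $\Delta=pz=\Theta(m^{1/(2g)})$. By Chernoff's inequality, with high probability each blue set belongs to $\psi(\cJ)$ for $(1+o(1))\Delta$ kept injections, and $(1-\varepsilon/2+o(1))\binom mt\Delta/|\cJ|$ injections are kept in all. For $2\le\ell\le g$, the expected number of $\ell$-sets of kept injections violating (b) is
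\[
O(m^{\ell(q-t)+t-1}p^\ell)=O(m^{t-1/2}).
\]
So with high probability we can enforce (b) by discarding $o(m^t)$ injections.

Any two remaining images share at most $t$ points. Hence the hypergraph on the blue sets whose edges are the families $\psi(\cJ)$ has maximum codegree at most one. It therefore has a matching of $(1-\varepsilon/2-o(1))\binom mt/|\cJ|$ edges, and we retain the corresponding injections. If $T\in\cJ$ and $\psi_i(T)\subseteq Q_k$, then this blue set belongs to $\psi_k(\cJ)$, so $k=i$. This proves (a).
\end{IEEEproof}

\begin{theorem}\label{mainasym}
For all fixed $x\ge3$, $w\ge x+2$, and $d\ge1$,
\[
M_w(m,d,x)=(1+o(1))\binom mt\Big/\lambda=(1+o(1))M_w(m,1,x).
\]
The lower bound is attained by set systems with no $(d,x)$-obstruction.
\end{theorem}

\begin{IEEEproof}
By Theorem \ref{cff} we need only the lower bound. Let $g=d+x$ and fix a small $\varepsilon>0$.

\emph{Case 1: $\delta=0$.} Here $t\ge3$ and $\lambda=\binom wt$. The proof of Theorem \ref{exact} applies to the systems in part 1 of Theorem \ref{designs}.

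\emph{Case 2: $\delta\ge1$ and $(t,\delta)\ne(2,1)$.} Choose a family $\cJ$ of $\lambda$ $t$-subsets of $[w]$ such that any $\delta+1$ pairwise disjoint $t$-subsets include a member of $\cJ$. Since $(\delta+1)t\le w$, averaging shows that $\lambda\ge\binom wt/(\delta+1)\ge2$. Apply Lemma \ref{pack} with $q=w$, and take the sets $Q_i$ as blocks.

By (b) there is no strictly $t$-dense configuration of at most $g$ blocks. The right side of (\ref{key}) is less than $t$, so there is no obstruction of order at least two.

Suppose that $Q_i$ is covered by at most $x$ other blocks, and assign each of its points to one of them that contains it. By (b) each block receives at most $t$ points. Since $\delta t+(x-\delta)(t-1)<w$, at least $\delta+1$ blocks receive exactly $t$ points. One of these disjoint $t$-sets belongs to $\psi_i(\cJ)$, contradicting (a).

\emph{Case 3: $(t,\delta)=(2,1)$.} Here $w=x+2$. An intersecting family of pairs on $w\ge5$ points has at most $w-1$ members, so $\lambda=\binom{w-1}2$. Now (\ref{key}) does not exclude two errors whose blocks share a pair. We deal with this by packing whole groups of blocks.

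Choose each $(w-1)$-subset of $[v]$ independently with probability $v^{-(w-2)+1/g}$. On average there are $\Theta(v^{1+1/g})$ blocks, and $O(v)$ sets of $\ell\le g$ blocks that cover at most $\ell(w-2)$ points. Deleting a block from each such set gives, for some large $v$, a system $\Gamma$ with $b\ge v/\varepsilon$ blocks in which any $\ell\le g$ blocks cover at least $\ell(w-2)+1$ points. In particular, $\Gamma$ is a triangle-free packing. Fix $v$ and $\Gamma$, put $q=v+1$, and add the point $q$, the \emph{apex}, to every block. Call the result $\Gamma^+$.

Let $\cJ$ consist of all pairs contained in blocks of $\Gamma^+$. Then $|\cJ|\le b\lambda+v\le b(\lambda+\varepsilon)$. Apply Lemma \ref{pack} with $t=2$, and let $\cB$ be the union of the copies $\psi_i(\Gamma^+)$. By (a), a block of one copy has at most one point in the set $Q_i$ of any other copy. In particular the blocks are distinct, and
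\[
|\cB|\ge\frac{1-\varepsilon}{\lambda+\varepsilon}\binom m2 .
\]

Let $\cC\subseteq\cB$ have at most $g$ blocks, and let $\cC_1,\dots,\cC_\ell$ be its nonempty intersections with the copies. Counting the apex, we have $|V(\cC_i)|\ge(w-2)|\cC_i|+2$. By (b),
\begin{align*}
|V(\cC)|&\ge\ell(q-2)+2-\sum_{i=1}^\ell\big(q-|V(\cC_i)|\big)\\
&\ge(w-2)|\cC|+2 .
\end{align*}
Thus $\cC$ is not strictly $2$-dense. By (\ref{key}), there is no obstruction of order at least three.

A single block has $x+1$ points other than its apex, and any other block covers at most one of them. So there is no obstruction of order one.

Finally, let $\cD$ consist of two blocks. If they share two points, then they lie in the same copy and come from intersecting blocks of $\Gamma$. They have $2x$ simple points. A block of another copy covers at most one of these by (a), and so does a block of the same copy, because $\Gamma$ is a triangle-free packing. Hence $x$ blocks cannot cover them. If instead the two blocks share at most one point, then an obstruction $(\cD,\cU)$ has $\sum_Bk_B\ge2x+2$. From (\ref{fine}) and $h(k)\le2-k/2$, its core satisfies
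\[
\varphi_2(\cC)\le(4-w)+2x-(x+1)=1,
\]
which is impossible.

Since $\varepsilon$ was arbitrary, the theorem follows.
\end{IEEEproof}

A set system is \emph{$k$-union-free} if distinct subfamilies of at most $k$ blocks have distinct unions. The next statement is proved in \cite{LSZ} except for $w=x+2$ and $(w,x)=(7,3)$, which are left open there.

\begin{corollary}
For $x\ge3$ and $w\ge x+2$, the largest $(x+1)$-union-free set system with $m$ points and block size $w$ has $(1+o(1))\binom mt/\lambda$ blocks.
\end{corollary}

\begin{IEEEproof}
In such a system no block is covered by $x$ others, so Theorem \ref{cff} gives the upper bound. If distinct subfamilies of at most $x+1$ blocks have the same union, then their symmetric difference and their intersection form a $(2x+2,x)$-obstruction. Theorem \ref{mainasym} therefore gives the lower bound.
\end{IEEEproof}

\subsection{Two Xs}

For $x=2$ and odd $w$, detecting many errors does have a cost. The reason is a theorem of Naor and Verstra\"ete, which we quote in a weak form.

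\begin{theorem}[\cite{NV}]\label{nv}
For each $w$ there are constants $c$ and $d_0$ with the following property. For each fixed $d\ge d_0$, a set of binary vectors of length $m$ and weight $w$, any $d$ of which are linearly independent over $\mathbb F_2$, has $O(m^{w/2+c/d})$ members.
\end{theorem}

\begin{theorem}\label{two}
Fix $w\ge3$ and $d\ge1$. If $w$ is even, then
\[
\big(\tfrac12-o(1)\big)M_w(m,1,2)\le M_w(m,d,2)\le M_w(m,1,2),
\]
so $M_w(m,d,2)=\Theta(m^{w/2})$. If $w$ is odd, then
\[
\Omega\big(m^{\frac w2+\frac1{2d+2}}\big)\le M_w(m,d,2)\le O\big(m^{\frac w2+\frac{c_w}d}\big),
\]
where $c_w$ depends only on $w$.
\end{theorem}

\begin{IEEEproof}
Let $w=2t$. Then $\delta=1$. A largest intersecting family of $t$-subsets of a $2t$-set contains half of them, so $\lambda=\frac12\binom wt$. Take a system from part 1 of Theorem \ref{designs} with $g=d+2$. It has no obstruction of order one, because $2(t-1)<w$. By (\ref{coarse}), the $t$-core of any other obstruction has $\varphi_t\le t$, which is impossible. Theorem \ref{cff} completes this case.

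Let $w=2t-1$. In an X-code with at least $d+2$ codewords, any $d$ codewords are linearly independent. So the upper bound follows from Theorem \ref{nv} for $d\ge d_0$, and from Theorem \ref{cff} for smaller $d$.

For the lower bound, put $\eta=1/(2d+2)$ and $\alpha=w/2+\eta<t$. Choose each $w$-subset of $[m]$ independently with probability $\gamma m^{\alpha-w}$, where $\gamma>0$ is a small constant. The expected number of blocks is $(\gamma/w!+o(1))m^\alpha$. The expected number of $\alpha$-dense configurations with at most $d+2$ blocks is $O(\gamma^2m^\alpha)$, with an implied constant independent of $\gamma$. Deleting a block from each leaves $\Omega(m^\alpha)$ blocks for some outcome.

In an obstruction of order one, two blocks share at least $t>\alpha$ points, and they form an $\alpha$-dense configuration. For larger orders, note that $h(k)\le(w-1)/4+\eta$ for every integer $k$. Then (\ref{fine}) gives
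\[
\varphi_\alpha(\cC)\le d\eta+\frac{w-1}2+2\eta=\alpha,
\]
so the $\alpha$-core is $\alpha$-dense. Hence no obstruction remains.
\end{IEEEproof}

\subsection{Comparison with Earlier Codes}

Table \ref{tab} collects the results. The middle column is the exponent of the lower bound in \cite{KWG} that holds for all $d$.

\begin{table}[t]
\caption{Exponent of $m$ in $M_w(m,d,x)$ for large fixed $d$}\label{tab}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|l}
\hline
Parameters & Bound of \cite{KWG} & This paper\\
\hline
$x\ge3$, $w\ge x+2$ & $\ge1$ & $\lceil w/x\rceil$, sharp constant\\
$x\ge4$, $w=x+1$ & $\ge1$ & $2$\\
$x=3$, $w=4$ & $\ge1$ & between $15/8$ and $2$\\
$x=2$, $w$ even & $\ge1$ & $w/2$\\
$x=2$, $w\ge5$ odd & $\ge1$ & $w/2+\Theta(1/d)$\\
$x=2$, $w=3$ & $\ge9/7$ & $3/2+\Theta(1/d)$\\
\hline
\end{tabular}
\end{table}

For all $w>x\ge2$ other than $(w,x)=(4,3)$, the exponent therefore tends to
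\[
\min\{\lceil w/x\rceil,\ w/2\}
\]
as $d$ grows. For $x\ge4$ it does not depend on $d$ at all.

For example, with three Xs and fan-out seven, Theorem \ref{exact} gives codes with $m(m-1)(m-2)/210$ codewords that detect any prescribed number of errors, for all large admissible $m$. No code of that weight is larger, even if it has to detect only one error. With four Xs and the minimum fan-out five, Theorem \ref{mainmin} gives a compaction ratio of $m^{1-o(1)}$ for every $d$, whereas a ratio beyond $O(m)$ is impossible already for $d=1$.

\section{Conclusions}

Under a fixed bound on fan-out and with at least four Xs, the growth of the best compaction ratio is governed by the number of unknown values and not by the number of errors. The same holds for three Xs and fan-out at least five. Above the minimum fan-out, even the leading constant is unaffected. At the minimum fan-out, Steiner $2$-designs must be replaced by triangle-free packings of large girth. Theorem \ref{girth} supplies these for every block size and may be useful in other avoidance problems.

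Several questions are not settled here. The main one is whether $M_4(m,d,3)=m^{2-o(1)}$ for all $d$. Its obstructions include arbitrarily large triangle-free configurations with $\varphi=3$, which the random relabeling does not remove. We also leave open the subpolynomial factor in Theorem \ref{mainmin} and, for two Xs, the factor of two for even $w$ and the exact exponent for odd $w$ and given $d$.

Finally, the constructions are probabilistic, and the lengths at which they take effect grow with $d$. Explicit codes of moderate length with comparable performance would be valuable in practice.

\end{document}
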